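\documentclass[12pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Syz}{Syz}
\newcommand{\gr}{\mathfrak{gr}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\overline{\mathcal{M}}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}

\title{Higher syzygies of the tautological ring in genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

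\begin{document}

\begin{abstract}
Petersen proved that the even cohomology of $\MM_{1,n}$ is spanned by strata, with relations generated in codimension at most two. We extend this to syzygies of every order. The $q$th syzygies are generated in codimension at most $(3q+1)/2$, and asymptotically at most $q+o(q)$, where the leading term is optimal. We also determine the lower half of the weight filtration of $H^i(\M_{1,n})$ for all $i$ and $n$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

By a theorem of Keel \cite{keel}, the cohomology of $\MM_{0,n}$ is spanned by classes of strata, subject only to the WDVV relations. One can go on to ask for the relations between the relations, and so on. Call the generators $0$th syzygies, the relations first syzygies, and so forth. In genus zero the answer is as simple as possible: for every $q$, the $q$th syzygies are generated, under gluing of curves, in codimension exactly $q$. This is Getzler's theorem that the homology of the spaces $\MM_{0,n}$ is a Koszul operad \cite{genus0}.

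In genus one the first two steps were announced by Getzler \cite{ellipticgw} and proved by Petersen \cite{petersen}. The even cohomology of $\MM_{1,n}$ is isomorphic to the tautological ring, it is spanned by strata, and the only new relation is Getzler's relation on $\MM_{1,4}$. That relation has codimension two, so the pattern of genus zero is already broken at the first step.

Let $c(q)$ be the largest codimension of a minimal $q$th syzygy in genus one, the number of markings being arbitrary; a precise definition is given in Section \ref{first}. Petersen's theorem gives $c(0)=0$ and $c(1)=2$. In this article we prove the following:
\begin{enumerate}
\item For every $q$ we have $c(q)\leq (3q+1)/2$, and the minimal $q$th syzygies are spanned by pullbacks from the spaces with at most $3q+2$ markings.
\item We have $c(q)=q+o(q)$ as $q\to\infty$. On the other hand, $c(q)\geq q+j$ whenever $j(j+1)/2\leq q$.
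\item For $i\geq 2q+3$, the Hodge structure $\gr^W_{i+q}H^i(\M_{1,n})$ is an explicit multiple of a Tate twist of the Hodge structure of cusp forms of weight $i-q+1$. The bound $2q+3$ cannot in general be lowered.
\end{enumerate}
Thus the Koszul property survives in genus one to first order, although its defect $c(q)-q$ is unbounded. The bounds in (1) and (2) agree for $q\leq 4$ and for $q=6$, and give
\[ c(2)=3,\qquad c(3)=5,\qquad c(4)=6,\qquad c(6)=9. \]
We expect the lower bound in (2) to be the exact value of $c(q)$ for all $q$, but we have not been able to prove this.

All three assertions concern the mixed Hodge structure of the interior $\M_{1,n}$. Getzler \cite{resolving} computed its Euler characteristic, and Gorinov \cite{gorinov} expressed its cohomology through that of configuration spaces of an elliptic curve. Pagaria \cite{pagaria} computed the latter in degrees at most five. There are also results at the two ends of the weight filtration: see \cite{petersen,clp} for the lowest weights, and for instance \cite{cgp} for the highest. The weights of $H^i(\M_{1,n})$ lie between $i$ and $2i$, and (3) covers all weights up to $(3i-3)/2$. Other recent work building on \cite{petersen} includes formulas for the Betti numbers of $\MM_{1,n}$ \cite{kiem} and a new cohomological relation in genus two \cite{ckppps}.

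The first two sections follow the strategy of \cite{petersen}: we translate the problem into one about weights, and reduce it to a single fiber of $\M_{1,n}\to\M_{1,1}$. From then on the method is different. The Cohen--Taylor complex of the fiber is the Koszul complex of the equation $[X,Y]=0$ in a free Lie algebra. In Section \ref{third} we obtain (1) and (3) from Bott's theorem and Castelnuovo--Mumford regularity. The idea of studying a Koszul complex one tensor factor at a time is borrowed from Bruns, Conca and R\"omer \cite{bcr}. In Section \ref{fourth} we obtain the asymptotic bound from a Bochner type inequality, modelled on Kostant's use of the Laplacian \cite{kostant}. The classes which give the lower bound in (2) are not new. They come from the two-step nilpotent truncation of the problem, which was studied by Getzler \cite{nilpotent}; see also \cite{pagaria}.

All varieties are complex, and cohomology has rational coefficients.

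\section{Syzygies and the weight filtration}\label{first}

For a stable graph $\Gamma$ of type $(g,n)$, write $\MM_\Gamma=\prod_v\MM_{g(v),n(v)}$ and let $E(\Gamma)$ be its set of edges. Fix a codimension $c$ and put
\[ G_q^c(g,n)=\bigoplus_{|E(\Gamma)|=q}\Big(H^{2c-2q}(\MM_\Gamma)\otimes\det\Q^{E(\Gamma)}\Big)^{\Aut(\Gamma)}. \]
The alternating sum of the Gysin maps which contract one edge defines a complex
\[ \cdots\to G_2^c(g,n)\to G_1^c(g,n)\to G_0^c(g,n)=H^{2c}(\MM_{g,n}). \]
For $g\leq 1$ all of its terms are tautological, by \cite{keel,petersen}. We denote its $q$th homology by $\Syz_q^c(g,n)$ and call this the space of \emph{minimal $q$th syzygies of codimension $c$}.

This complex is the bar construction with respect to gluing of curves \cite{gk}, so its homology plays the role of $\mathrm{Tor}$ in commutative algebra. It is also a row of Deligne's weight spectral sequence \cite{deligne}, whence
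\[ \Syz_q^c(g,n)\cong\gr^W_{2c}H^{2c-q}(\M_{g,n}). \]
In genus zero this vanishes unless $c=q$. We define $c(q)$ as the supremum of all $c$ such that $\Syz^c_q(1,n)\neq 0$ for some $n$.

As explained in \cite[Section 1]{petersen}, Getzler's claims follow from three facts. The group $\Syz_0^c(1,n)$ vanishes for $c>0$, the group $\Syz_1^c(1,n)$ vanishes for $c\neq2$, and $\Syz_1^2(1,n)$ is spanned by pullbacks of Getzler's relation. Here are the extensions to all $q$ which we shall prove.

\begin{thm}\label{thma}
If $\Syz_q^c(1,n)\neq0$, then $2c\leq 3q+1$. Moreover, $\Syz_q^c(1,n)$ is spanned by pullbacks from the spaces $\M_{1,m}$ with $m\leq 3q+2$.
\end{thm}

\begin{thm}\label{thmb}
We have $\lim_{q\to\infty}c(q)/q=1$. If $j(j+1)/2\leq q$, then $c(q)\geq q+j$.
\end{thm}

Let $\mathsf S_{k+2}$ be the Hodge structure attached to the cusp forms of weight $k+2$ for $\SL_2(\mathbf Z)$. It has types $(k+1,0)$ and $(0,k+1)$, and is zero for odd $k$. Let $\chi_{k,q}(n)$ be the coefficient of $u^{k+q+1}v^q$ in
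\[ (u-v)\prod_{s=0}^{n-1}(1-u-v-suv). \]

\begin{thm}\label{thmc}
Let $i\geq 2q+3$ and $k=i-q-1$. Then $\gr^W_{i+q}H^i(\M_{1,n+1})$ is a direct sum of $(-1)^{k+q}\chi_{k,q}(n)$ copies of $\mathsf S_{k+2}(-q)$. If instead $i=2q+2$ and $\mathsf S_{q+1}\neq0$, then this fails for some $n$.
\end{thm}

The step that comes after Getzler's relation is completely explicit.

\begin{cor}\label{second}
The space $\Syz_2^c(1,n)$ vanishes for $c\neq3$, and has dimension $5\binom{n+1}{6}$ for $c=3$.
\end{cor}

\section{Reduction to a single elliptic curve}

Let $E$ be an elliptic curve and $U=E\setminus\{0\}$. The fiber of $\pi\colon\M_{1,n+1}\to\M_{1,1}$ over $E$ is the configuration space $F(U,n)$. Write $H=H^1(U)$ and $\V_k=\Sym^kH$, and put
\[ H^{p,q}(n)=\gr^W_{p+2q}H^{p+q}(F(U,n)). \]
By the Cohen--Taylor spectral sequence, recalled in the next section, this is a direct sum of variations of Hodge structure
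\[ \V_k(-j-q),\qquad p=k+2j,\quad j\geq0. \]
We say that $(k,j,q)$ \emph{occurs} if there is such a summand for some $n$. Sections \ref{third} and \ref{fourth} are devoted to the next three statements.

\begin{thm}\label{linear}
If $p\geq q+2$, then $H^{p,q}(n)$ is a multiple of $\V_p(-q)$. Equivalently, if $(k,j,q)$ occurs and $j\geq1$, then $k+2j\leq q+1$.
\end{thm}

\begin{thm}\label{sublinear}
For every $\varepsilon>0$ there is a $q_0$ such that $j\leq\varepsilon q$ whenever $(k,j,q)$ occurs and $q\geq q_0$.
\end{thm}

\begin{prop}\label{easy}
\begin{enumerate}
\item[(i)] $H^{p,q}(n)$ is spanned by pullbacks from the spaces $F(U,m)$ with $m\leq p+2q$.
\item[(ii)] $H^{0,q}(n)=0$ for $q>0$.
\item[(iii)] If $j\geq1$ and $q\geq jk+j(j+1)/2$, then $(k,j,q)$ occurs.
\end{enumerate}
\end{prop}

Taking $j=1$ and $k=q-1$ in (iii) shows that the range in Theorem \ref{linear} is optimal for every $q\geq1$.

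To pass to $\M_{1,n+1}$ we use the following result of Gorinov \cite{gorinov}.

\begin{lem}
The variation $\mathrm R^i\pi_*\Q$ is the direct sum of its weight graded pieces.
\end{lem}

\begin{proof}
By duality it suffices to treat compact supports. The complement $\Delta$ of $F(U,n)$ in $E^n$ is a union of abelian subvarieties, all of whose intersections are abelian subvarieties. So multiplication by $2$ acts on the variation $H^i(E^n,\Delta)=H^i_c(F(U,n))$. By Mayer--Vietoris, $\gr^W_w$ of this is a subquotient of a sum of groups $H^w$ of abelian varieties, where the action is by $2^w$. The eigenspaces give the splitting.
\end{proof}

The Leray spectral sequence for $\pi$ has two columns, and it is compatible with mixed Hodge structures. By Eichler--Shimura theory, the only nonzero cohomology groups of the $\V_k$ on $\M_{1,1}$ are $H^0(\V_0)=\Q$ and, for even $k\geq2$, the group $H^1(\V_k)$, with weight graded pieces $\mathsf S_{k+2}$ and $\Q(-k-1)$. See \cite[Section 2]{petersen} for both facts. Hence $\gr^WH^\bullet(\M_{1,n+1})$ is the direct sum of the following contributions from the summands $\V_k(-j-q)\subset H^{p,q}(n)$.
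\[
\begin{array}{c|c|c|c|c}
 & k & \text{Hodge structure} & \text{degree} & \text{weight}-\text{degree}\\ \hline
\text{(a)} & 0 & \Q(-j-q) & p+q & q\\
\text{(b)} & \text{even},\ \geq2 & \Q(-j-q-k-1) & p+q+1 & q+k+1\\
\text{(c)} & \text{even},\ \geq2 & \mathsf S_{k+2}(-j-q) & p+q+1 & q
\end{array}
\]
The weight is even in cases (a) and (b), and odd in case (c).

\begin{proof}[Proof of Theorems \ref{thma} and \ref{thmb}]
A contribution of type (a) or (b) is a syzygy of order $\bar q$ and codimension $\bar q+j$, where $\bar q=q$ in case (a) and $\bar q=q+k+1$ in case (b). Since $\bar q\geq q$, Theorem \ref{linear} gives $2j\leq\bar q+1$, and together with Theorem \ref{sublinear} it gives $j=o(\bar q)$. The lower bound for $c(q)$ is Proposition \ref{easy}(iii) with $k=0$.

By Theorem \ref{linear} we have $p=k$ or $p\leq q+1$. In either case $p+2q\leq3\bar q+1$. By Proposition \ref{easy}(i), $H^{p,q}(n)$ is therefore spanned by pullbacks from at most $3\bar q+1$ points of $U$. A surjection between sums of Tate twists of the $\V_k$ splits, so it remains surjective on cohomology over $\M_{1,1}$. Counting the origin, we get the bound $3\bar q+2$ for the number of markings.
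\end{proof}

\begin{proof}[Proof of Theorem \ref{thmc} and Corollary \ref{second}]
The compactly supported Hodge--Euler characteristic of $F(U,n)$ is $\prod_{s<n}(uv-u-v-s)$. By Poincar\'e duality the ordinary one is $\prod_{s<n}(1-u-v-suv)$. The Hodge polynomial of $\V_k(-q)$ is $(uv)^q(u^{k+1}-v^{k+1})/(u-v)$. Therefore
\[ \chi_{k,q}(n)=\sum_{j\geq0}(-1)^{k+q+j}\,\big[H^{k+2j,\,q-j}(n):\V_k\big], \tag{$\ast$} \]
where the brackets denote multiplicities.

Let $i\geq2q+3$. By Theorem \ref{thma}, only type (c) contributes to $\gr^W_{i+q}H^i$, and it comes from $H^{k,q}(n)$ with $k=i-q-1\geq q+2$. By Theorem \ref{linear} this is a multiple of $\V_k(-q)$, and all terms of $(\ast)$ with $j>0$ vanish. This proves the formula. If $i=2q+2$, then the triple $(q-1,1,q)$ contributes $\mathsf S_{q+1}(-q-1)$, which has different Hodge types.

Finally, only type (a) contributes to the second syzygies. Theorem \ref{linear} and Proposition \ref{easy}(ii) force $j=1$, and they show that $(\ast)$ reduces to $\dim\Syz_2^3(1,n+1)=\chi_{0,3}(n)$. This is a polynomial in $n$ of degree at most $6$, with values $0,0,0,0,5,35,140$ at $n=0,\dots,6$. So it equals $5\binom{n+2}{6}$.
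\end{proof}

\section{Commuting pairs in a free Lie algebra}\label{third}

\subsection{The Cohen--Taylor complex as a Koszul complex}

Let $L=\bigoplus_{r\geq1}L_r$ be the free Lie algebra on a finite dimensional vector space $L_1$. Put $C_r=L_r^*$, $C=\bigoplus_rC_r$ and $V=C_1$. Everything below is a polynomial functor of $V$, so we may take $\dim V$ as large as we like.

Choose a homogeneous basis of $L$, write $|u|$ for the degree of a basis element $u$, and let $[u,v]=\sum_wc_{uv}^ww$. Let $x,y$ be a symplectic basis of $H$. Consider the algebra
\[ K=\Sym(H\otimes C)\otimes\Lambda(C_{\geq2}). \]
It has commuting generators $x_u,y_u$, to which we give bidegree $(p,q)=(1,|u|-1)$, and anticommuting generators $\theta_w$ for $|w|\geq2$, of bidegree $(0,|w|-1)$. Define an $\SL_2$-equivariant differential of bidegree $(2,-1)$ by
\[ dx_u=dy_u=0,\qquad d\theta_w=f_w:=\sum_{u,v}c_{uv}^wx_uy_v. \]
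The $f_w$ are the coordinates of $[X,Y]$, where $X=\sum x_uu$ and $Y=\sum y_uu$.

\begin{lem}\label{model}
Let $V=\Q^n$, and place $\Lambda V$ in bidegree $(0,0)$. As a representation of $\SL_2$, the group $H^{p,q}(n)$ is the multilinear part of $H^{p,q}(K)\otimes\Lambda V$.
\end{lem}

\begin{proof}
This is the standard interpretation of the Cohen--Taylor complex as a Chevalley--Eilenberg complex; see \cite{nilpotent,generalized}. We recall the dictionary.

Since each $H^i(U)$ is pure of weight $i$, the groups $H^{p,q}(n)$ are the cohomology of the $E_2$ page of the Leray spectral sequence for $F(U,n)\subset U^n$ \cite{totaro}, \cite[Section 3.1]{petersen}. This page is a sum over the set partitions of $\{1,\dots,n\}$ of tensor products over the blocks. A block of size $r$ contributes $H^\bullet(U)\otimes H^{r-1}(F(\mathbf C,r))$. The second factor lies in row $r-1$, and it is the multilinear part of $C_r$, twisted by the sign representation.

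After twisting the whole page by the sign representation, the blocks labelled by $H^1(U)$ commute and those labelled by $H^0(U)$ anticommute. The former are the $x_u,y_u$. The latter are the $\theta_w$ if $r\geq2$, and the generators of $\Lambda V$ if $r=1$. The differential splits a block in two by the dual of the Lie bracket, and multiplies its label by the class $\pm(x\otimes y-y\otimes x)$ of the diagonal in $U^2$. It kills the blocks labelled by $H^1(U)$, since $H^3(U^2)=0$. Up to a sign which does not affect cohomology, this is $d$.
\end{proof}

Let $D\subset K$ be the subalgebra generated by the $x_u,y_u$ with $|u|=1$ and the $\theta_w$ with $|w|=2$. Thus
\[ D=S\otimes\Lambda(\Lambda^2V),\qquad S=\Sym(H\otimes V), \]
is the Koszul complex of the $2\times2$ minors of a generic matrix with two rows. A generator of $K$ of bidegree $(p,q)$ has degree at most $p+2q$ in $V$, with equality exactly for the generators of $D$. Both numbers are preserved by $d$, so $D$ is a direct summand of the complex $K$.

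\begin{proof}[Proof of Proposition \ref{easy}(i) and (ii)]
Pullback along a forgetful map adds singleton blocks labelled by $H^0(U)$; that is, it multiplies by generators of $\Lambda V$. So (i) follows from the bound on the degree in $V$. The quadrics $f_w$ are linearly independent because $L_{\geq2}=[L,L]$. Hence a cocycle in $\Lambda(C_{\geq2})$ is killed by every $\partial/\partial\theta_w$ and is constant. This proves (ii).
\end{proof}

\subsection{The two-step truncation}

Let $\PP$ be the projective space of lines in $L_1$, with its tautological sequence
\[ 0\to\cR\to V\otimes\cO\to\cO(1)\to0. \]
Let $\mathbf S^\lambda$ be the Schur functor of a partition $\lambda$. Bott's theorem \cite[Section 4.1]{weyman} says, for $s\geq1$, that $H^s(\PP,\mathbf S^\lambda\cR\otimes\cO(t))$ vanishes unless $\lambda_s>t+s$. It also says that this group is nonzero if $\lambda_s>t+s\geq\lambda_{s+1}$ and $\dim V$ is large. Recall that a sheaf $\cG$ is called \emph{$\rho$-regular} if $H^s(\cG(t))=0$ whenever $s\geq1$ and $t+s\geq\rho$. So $\mathbf S^\lambda\cR$ is $\lambda_1$-regular.

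The next result is a known instance of Kostant's theorem (compare \cite{nilpotent}). We prove it in the form that we need.

\begin{prop}\label{twostep}
The multiplicity space of $\V_k$ in $H^{k+2j,q}(D)$ is
\[ H^j\big(\PP,\Lambda^{q+j}(\Lambda^2\cR)\otimes\cO(k)\big). \]
For $j\geq1$ and $\dim V$ large, it is nonzero if and only if $q\geq jk+j(j+1)/2$. In particular, it vanishes if $j\geq1$ and $k+2j\geq q+2$.
\end{prop}

\begin{proof}
Fix $k$ and $b=q+j$, and regard the $x_u$ as coordinates on $\PP$. The raising operator $\sum x_u\,\partial/\partial y_u$ is a map $\Sym^jV\otimes\cO\to\Sym^{j-1}V\otimes\cO(1)$ with kernel $\Sym^j\cR$. So the highest weight vectors of the copies of $\V_k$ in $D^{k+2j,b-j}$ are the global sections of
\[ \Lambda^{b-j}(\Lambda^2V)\otimes\Sym^j(\cR(1))\otimes\cO(k). \]
These sheaves have no higher cohomology, by Bott's theorem. As $j$ varies, they form the Koszul resolution of $\Lambda^b(\Lambda^2\cR)\otimes\cO(k)$ attached to the exact sequence $0\to\Lambda^2\cR\to\Lambda^2V\otimes\cO\to\cR(1)\to0$. This proves the first claim.

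The functor $\Lambda^b\Lambda^2$ is the sum of the $\mathbf S^\lambda$ for which $\lambda$ has Frobenius symbol $(\alpha_1-1,\dots,\alpha_e-1\mid\alpha_1,\dots,\alpha_e)$, with $\alpha_1>\dots>\alpha_e>0$ and $\sum\alpha_i=b$ \cite[Section 2.3]{weyman}. Here $\lambda_i=\alpha_i+i-1$ for $i\leq e$, and $\lambda_{e+1}=e$. Thus $\lambda_j>k+j$ forces $j\leq e$ and $\alpha_j\geq k+2$, so that
\[ q+j\geq(k+2)+(k+3)+\dots+(k+j+1). \]
This is the stated inequality. Conversely, if it holds, we can take $e=j$ and $\alpha_j\geq k+2$, and then $\lambda_j>k+j\geq\lambda_{j+1}$. The last claim follows from $j(j+1)/2\geq2j-1$.
\end{proof}

Since $D$ is a direct summand of $K$, and a nonzero polynomial functor has a nonzero multilinear part, this also proves Proposition \ref{easy}(iii).

\subsection{Adding the longer brackets}

For $r\geq2$ let $\delta\colon C_r\to V\otimes C_{r-1}$ be the dual of the bracket, and put
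\[ \cN_r=\ker\big(\delta\colon C_r\otimes\cO\to C_{r-1}\otimes\cO(1)\big). \]
This is a homogeneous vector bundle on $\PP$, and $\cN_2=\Lambda^2\cR$. A nonzero element of $L_1$ commutes only with its own multiples, so for $r\geq3$ we have an exact sequence
\[ 0\to\cN_r\to C_r\otimes\cO\to C_{r-1}\otimes\cO(1)\to0. \tag{$\ast\ast$} \]

\begin{lem}\label{regular}
The bundle $\cN_{r_1}\otimes\dots\otimes\cN_{r_m}$ is $\sum(r_i-1)$-regular.
\end{lem}

\begin{proof}
The composition factors of the homogeneous bundle $C_r\otimes\cO$ are found by evaluating the functor $C_r$ on $\cR\oplus\cO(1)$. They have the form $\mathbf S^\lambda\cR\otimes\cO(e)$ with $e\geq0$ and $|\lambda|+e=r$. The free Lie algebra on one generator is abelian, so $\lambda=(r)$ does not appear, and $\lambda_1\leq r-1$. The same then holds for the subbundle $\cN_r$. By the Littlewood--Richardson rule, the composition factors of the tensor product have $e\geq0$ and $\lambda_1\leq\sum(r_i-1)$. Now apply Bott's theorem.
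\end{proof}

Call a bigraded representation of $\SL_2$ \emph{good} if its part of bidegree $(p,q)$ is a multiple of $\V_p$ whenever $p\geq q+2$. Theorem \ref{linear} asserts that $H(K)$ is good.

Let $T\subset H(D)$ be the sum of all copies of $\V_k$ in bidegrees $(p,q)$ with $k<p$. It is an $S$-submodule, since multiplication by $H\otimes V$ raises $p$ by one and $k$ by at most one. By Proposition \ref{twostep}, $T$ is concentrated in bidegrees with $p\leq q+1$, and the quotient $Q=H(D)/T$ is given by
\[ Q^{t,a}=\Sym^tH\otimes H^0\big(\PP,\Lambda^a\cN_2\otimes\cO(t)\big). \]
Here $H\otimes V$ acts by multiplication in both factors, as one checks on highest weight vectors.

For $r\geq3$ define a two-term complex of free $S$-modules
\[ B_r=\big[\,S\otimes C_r\longrightarrow S\otimes H\otimes C_{r-1}\,\big],\qquad \theta\mapsto(x\otimes y-y\otimes x)\otimes\delta\theta, \]
where the image is viewed in $(H\otimes V)\otimes(H\otimes C_{r-1})$. This is the part of $d$ that comes from the terms $[X_1,Y_{r-1}]+[X_{r-1},Y_1]$ of $[X,Y]$. The generators of $B_r$ have bidegrees $(0,r-1)$ and $(1,r-2)$.

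\begin{prop}\label{key}
For all $r_1,\dots,r_m\geq3$, the complex $M=Q\otimes_SB_{r_1}\otimes_S\dots\otimes_SB_{r_m}$ has good cohomology.
\end{prop}

\begin{proof}
We first describe the $\V_p$-isotypic part of $H^{p,q}(M)$, for arbitrary $p$ and $q$. As $\V_p$ does not appear in $M^{p-2,q+1}$, this part is $\V_p\otimes Z^{p,q}$, where $Z^{p,q}$ is the space of cocycles in which $y$ does not appear.

Write a cochain without $y$ as $\sum_Ig_I$, where $I\subset\{1,\dots,m\}$ is the set of tensor factors in which the first term of $B_{r_i}$ is taken. For $i\in I$, its coboundary has a component with index set $I\setminus\{i\}$ and with $y$ in the $i$th factor. Up to sign, this component is obtained by applying $\delta$ to the $i$th factor of $g_I$. So the cochain is a cocycle if and only if each $g_I$ is killed by $\delta$ in every factor $i\in I$. Hence
\[ Z^{p,q}=\bigoplus_{a,I}H^0(\PP,\cG_{a,I}(t)),\qquad \cG_{a,I}=\Lambda^a\cN_2\otimes\bigotimes_{i\in I}\cN_{r_i}\otimes\bigotimes_{i\notin I}C_{r_i-1}. \]
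If we put $\ell=m-|I|$ and $\rho=a+\sum_{i\in I}(r_i-1)$, then the summands are those with
\[ p=t+\ell,\qquad q=\rho+\sum_{i\notin I}(r_i-2)\geq\rho+\ell. \]
In particular every summand satisfies $t-\rho\geq p-q$.

Now we argue by induction on $m$, the case $m=0$ being clear. Suppose that $H(M)$ is good, and let $M'=M\otimes_SB_r$ with $r\geq3$. Let $p\geq q+2$ and put $q'=q-r+2$. There is an exact sequence
\begin{multline*}
H^{p-2,q'}(M)\otimes C_r\stackrel{\partial}{\longrightarrow}H^{p-1,q'}(M)\otimes H\otimes C_{r-1}\\
\longrightarrow H^{p,q}(M')\longrightarrow H^{p,q'-1}(M)\otimes C_r.
\end{multline*}
By induction the last term is a multiple of $\V_p$. Since $p-1\geq q'+2$, the second term is
\[ \V_{p-1}\otimes H\otimes Z^{p-1,q'}\otimes C_{r-1}=(\V_p\oplus\V_{p-2})\otimes Z^{p-1,q'}\otimes C_{r-1}. \]
It remains to show that $\partial$ hits all copies of $\V_{p-2}$.

The restriction of $\partial$ to $\V_{p-2}\otimes Z^{p-2,q'}\otimes C_r$ is the tensor product of two maps. The first is the inclusion $\V_{p-2}\to\V_{p-1}\otimes H$, $h\mapsto xh\otimes y-yh\otimes x$. The second is the direct sum of the maps
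\[ H^0(\cG_{a,I}(t))\otimes C_r\longrightarrow H^0(\cG_{a,I}(t+1))\otimes C_{r-1} \]
induced by $\delta$, where $t-\rho\geq p-2-q'\geq r-2$. By Lemma \ref{regular}, the bundle $\cG_{a,I}\otimes\cN_r$ is $(\rho+r-1)$-regular, because $\Lambda^a\cN_2$ is a summand of $\cN_2^{\otimes a}$. Hence $H^1(\cG_{a,I}\otimes\cN_r(t))=0$, and the maps are surjective by $(\ast\ast)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Filter $K$ by counting, in each monomial, the generators which do not belong to $D$. The terms $[X_a,Y_b]$ of the differential with $a,b\geq2$ raise this number by one, and all other terms preserve it. So the associated graded complex is
\[ D\otimes_S\Sym_S\Big(\bigoplus_{r\geq3}B_r\Big), \]
with the symmetric algebra taken in the graded sense. This is a direct summand of a sum of complexes $D\otimes_SB$, where $B=B_{r_1}\otimes_S\dots\otimes_SB_{r_m}$. The filtration is finite in each bidegree, and goodness passes to subquotients and extensions. So it suffices to show that $H(D\otimes_SB)$ is good.

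Since $B$ is a bounded complex of free $S$-modules, there is a spectral sequence from $H(H(D)\otimes_SB)$ to $H(D\otimes_SB)$, and an exact sequence of complexes
\[ 0\to T\otimes_SB\to H(D)\otimes_SB\to Q\otimes_SB\to0. \]
The generators of $B$ have $p\leq q$, so $T\otimes_SB$ vanishes in bidegrees with $p\geq q+2$. In those bidegrees $H(H(D)\otimes_SB)$ therefore injects into $H(Q\otimes_SB)$, which is good by Proposition \ref{key}.
\end{proof}

\section{An estimate for harmonic cochains}\label{fourth}

So far we have only used brackets with $L_1$. The proof of Theorem \ref{sublinear} uses all of them. The idea is that commuting elements of a free Lie algebra are proportional, so the minors
\[ e_{uv}=x_uy_v-x_vy_u \]
are nilpotent modulo the $f_w$. A harmonic cochain is almost annihilated by the adjoints of the $f_w$, whereas the adjoints of the minors measure its value of $j$.

\subsection{Uniform nilpotence}

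Fix an integer $R\geq1$, and call $e_{uv}$ \emph{short} if $|u|,|v|\leq R$. The point of the next lemma is that the exponent does not depend on $V$.

\begin{lem}\label{nil}
There is an integer $N$, depending only on $R$, such that every product of $N$ short minors lies in the ideal generated by the $f_w$.
\end{lem}

\begin{proof}
We begin with the following claim, for any commutative $\Q$-algebra $A$.

\smallskip
\emph{Let $s>r$, and suppose that $\xi\in L_r\otimes A$ commutes with $\eta\in L_s\otimes A$. Then every product of $s$ coordinates of $\xi$ annihilates $\eta$.}
\smallskip

Since $\cN_{s+1}$ is $s$-regular, $(\ast\ast)$ shows that $\Sym^{s-1}V\otimes C_{s+1}\to\Sym^sV\otimes C_s$ is surjective for $s\geq2$. This is the claim for $r=1$. In general $L_{\geq r}$ is a free Lie algebra by the Shirshov--Witt theorem \cite[Chapter 2]{reutenauer}, with homogeneous generators which include a basis of $L_r$. Decompose $\eta$ according to word length in these generators. Each component commutes with $\xi$ and has length at most $s$. To the components of length at least two we apply the case $r=1$ in this new free Lie algebra. The component $\eta'$ of length one involves other generators than $\xi$ does, so $[\xi,\eta']=0$ means that $\xi\otimes\eta'=0$. The claim follows.

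Now let $A=\Q[x_u,y_u]/(f_w)$, so that $[X,Y]=0$ over $A$. Let $J\subset A$ be the ideal generated by the short minors. Let $\fm_r$ be the ideal generated by the $x_u,y_u$ with $|u|=r$, and put $\fm_{<r}=\fm_1+\dots+\fm_{r-1}$. We show that
\[ \fm_r^{\,b}J\subset\fm_{<r}\qquad\text{for $r\leq R$, where $b=2R^2+1$.} \]

Work modulo $\fm_{<r}$. Then $[X_r,Y_r]=0$, so $e_{uv}=0$ when $|u|=|v|=r$, because $L_r$ consists of free generators of $L_{\geq r}$. Fix $u$ with $|u|=r$, and put
\[ P=x_uY-y_uX=\sum_ve_{uv}\,v. \]
This element commutes with $X$ and $Y$, and its components $P_s$ vanish for $s\leq r$. If $s>r$ and $a\in A$ annihilates all components of $P$ of degree less than $s$, then $aP_s$ commutes with both $X_r$ and $Y_r$. By the claim, $\fm_r^{2s}aP_s=0$. By induction on $s$, the ideal $\fm_r^{b-1}$ annihilates $e_{uv}$ for all $|v|\leq R$. Finally
\[ x_ue_{vv'}=x_ve_{uv'}-x_{v'}e_{uv}, \]
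and the same identity holds with $y$ in place of $x$. So $\fm_r^{\,b}$ annihilates every short minor, as asserted.

It follows that $J^a\subset\fm_{<r+1}$ implies $J^{ab+1}\subset\fm_{<r}$. Starting from $J\subset\fm_{<R+1}$, we reach $J^N=0$ after $R$ steps.
\end{proof}

\subsection{The Laplacian}

Extend scalars to $\mathbf R$ and choose a Euclidean structure on $L_1$. Give $L_r\subset L_1^{\otimes r}$ the induced one, and take the basis of $L$ to be orthonormal. Give $K$ the inner product for which $\|1\|=1$ and the adjoint of multiplication by a generator is differentiation with respect to it. For $g\in K$ we write $g^*$ for the adjoint of multiplication by $g$. Then
\[ d=\sum_wf_w\theta_w^*,\qquad d^*=\sum_wf_w^*\theta_w. \]
The operators $d$, $d^*$ and $e_{uv}^*$ commute with $\SL_2$. As $K^{p,q}$ is finite dimensional, $H^{p,q}(K)$ is equivariantly isomorphic to the space of \emph{harmonic} cochains, meaning those killed by $d$ and $d^*$.

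\begin{lem}\label{bochner}
If $\psi\in K^{p,q}$ is harmonic, then $\sum_w\|f_w^*\psi\|^2\leq4q\|\psi\|^2$.
\end{lem}

\begin{proof}
We have $dd^*+d^*d=\sum_wf_wf_w^*+\sum_{w,w'}[f_{w'}^*,f_w]\,\theta_{w'}\theta_w^*$, and
\[ [x_{u'}^*y_{v'}^*,\,x_uy_v]=\delta_{uu'}\,y_{v'}^*y_v+\delta_{vv'}\,x_{u'}^*x_u-\delta_{uu'}\delta_{vv'}, \]
with Kronecker deltas. Put $\alpha_u=\sum_{v,w}c_{uv}^wy_v\theta_w^*$ and $\alpha'_v=\sum_{u,w}c_{uv}^wx_u\theta_w^*$. Then
\[ dd^*+d^*d=\sum_wf_wf_w^*+\sum_u\alpha_u^*\alpha_u+\sum_v(\alpha'_v)^*\alpha'_v-\Phi, \]
where $\Phi=\sum c_{uv}^{w'}c_{uv}^w\,\theta_{w'}\theta_w^*$. All of these sums are finite on $K^{p,q}$.

The operator $\Phi$ is the derivation of $\Lambda(C_{\geq2})$ induced by $\beta\beta^*$, where $\beta\colon L\otimes L\to L$ is the bracket. In degree $r$ the source of $\beta$ has $r-1$ orthogonal summands $L_a\otimes L_{r-a}$, and $\beta$ has norm at most $2$ on each. So $\beta\beta^*\leq4(r-1)$ on $L_r$, and $\Phi\leq4q$ on $K^{p,q}$. Applying the displayed identity to $\psi$ and pairing with $\psi$ gives the result.
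\end{proof}

In sums over minors we take each unordered pair $u\neq v$ once.

\begin{lem}\label{capelli}
Let $\phi\in K^{p,q}$ lie in the $\V_k$-isotypic part, with $p=k+2j$. Then
\[ \sum_{e\text{ short}}\|e^*\phi\|^2\geq\Big(j^2-\frac{2pq}{R}\Big)\|\phi\|^2. \]
\end{lem}

\begin{proof}
Capelli's identity reads
\[ \sum_eee^*=\Big(1+\sum x_ux_u^*\Big)\Big(\sum y_uy_u^*\Big)-\Big(\sum y_ux_u^*\Big)\Big(\sum x_uy_u^*\Big), \]
where the left sum runs over all minors. Evaluating on a highest weight vector shows that this operator is the scalar $j(j+k+1)\geq j^2$ on the $\V_k$-isotypic part.

The minors which are not short contribute at most $2\sum\|x_u^*y_v^*\phi\|^2$, summed over the ordered pairs with $\max(|u|,|v|)>R$. The corresponding operator $\sum x_uy_vx_u^*y_v^*$ multiplies a monomial by its number of such pairs of factors $x_u,y_v$. A monomial of bidegree $(p,q)$ has $p$ commuting factors, of which at most $q/R$ have an index of degree greater than $R$. So this number is at most $pq/R$.
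\end{proof}

\begin{proof}[Proof of Theorem \ref{sublinear}]
Fix $R$, and let $N$ be as in Lemma \ref{nil}. Consider the two natural maps
\[ (\Lambda^2C_{\leq R})^{\otimes N}\longrightarrow\Sym^{2N}(H\otimes C)\longleftarrow C_{\geq2}\otimes(H\otimes C)^{\otimes(2N-2)}. \]
The first multiplies $N$ short minors. The second multiplies a quadric $f_w$ by a word $z$ of length $2N-2$ in the variables $x_u,y_u$. By Lemma \ref{nil}, the image of the first is contained in that of the second. Polynomial functors in characteristic zero form a semisimple category, so the first map lifts through the second by a natural transformation $\gamma$.

Only functors of degree at most $2NR$ in $V$ are involved. Their inner products are, up to fixed constants, induced from tensor powers of $V$. By Schur--Weyl duality, the components of $\gamma$ are given by fixed linear combinations of permutations of tensor factors. Hence the operator norm of $\gamma$ is bounded by a constant $\kappa$ which depends on $R$ but not on $V$.

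Suppose that $(k,j,q)$ occurs, with $j>N$. By Theorem \ref{linear}, $p=k+2j\leq q+1$. By Lemma \ref{model} there is, for some $V$, a harmonic cochain $\psi$ of norm $1$ in the $\V_k$-isotypic part of $K^{p,q}$. We estimate
\[ \Sigma=\sum_{e_1,\dots,e_N\text{ short}}\|e_1^*\cdots e_N^*\psi\|^2 \]
in two ways.

The vectors $e_1^*\cdots e_N^*\psi$ are obtained from the vectors $z^*f_w^*\psi$ by the transposed matrix of $\gamma$. Also $\sum_u(x_ux_u^*+y_uy_u^*)$ acts by the polynomial degree, which is at most $p$. With Lemma \ref{bochner} we get
\[ \Sigma\leq\kappa^2\sum_{z,w}\|z^*f_w^*\psi\|^2\leq\kappa^2p^{2N-2}\sum_w\|f_w^*\psi\|^2\leq4\kappa^2(q+1)^{2N-1}. \]

On the other hand, each $e^*$ is bihomogeneous, preserves $k$, lowers $j$ by one and does not raise $q$. Applying Lemma \ref{capelli} $N$ times gives
\[ \Sigma\geq\Big((j-N)^2-\frac{2(q+1)^2}{R}\Big)^N, \]
provided that the quantity in brackets is positive. Whether or not it is, we conclude that
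\[ (j-N)^2\leq\frac{2(q+1)^2}{R}+(4\kappa^2)^{1/N}(q+1)^{2-1/N}. \]
As $N$ and $\kappa$ depend only on $R$, the triples that occur satisfy $\limsup_{q\to\infty}j/q\leq\sqrt{2/R}$. Since $R$ was arbitrary, the theorem follows.
\end{proof}

This completes the proofs of Theorems \ref{thma}, \ref{thmb} and \ref{thmc}.

\begin{rem}
By Proposition \ref{twostep}, the classes of $D$ with $j\geq1$ satisfy $q\geq jk+j(j+1)/2$. If the same were true for $K$, it would follow that
\[ c(q)=q+\Big\lfloor\frac{\sqrt{8q+1}-1}{2}\Big\rfloor. \]
Theorem \ref{linear} proves the inequality for $K$ when $j=1$, and when $(k,j)=(0,2)$. In general it remains open, and the first undecided value is $c(5)\in\{7,8\}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bcr} W. Bruns, A. Conca and T. R\"omer, \emph{Koszul homology and syzygies of Veronese subalgebras}, Math. Ann. \textbf{351} (2011).

\bibitem{ckppps} S. Canning, B. Kong, R. Pandharipande, D. Petersen, A. Pixton and J. Schmitt, \emph{A new tautological relation on $\MM_{2,14}$ in cohomology}, arXiv:2611.17536.

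\bibitem{clp} S. Canning, H. Larson and S. Payne, \emph{Extensions of tautological rings and motivic structures in the cohomology of $\MM_{g,n}$}, Forum Math. Sigma \textbf{12} (2024).

\bibitem{cgp} M. Chan, S. Galatius and S. Payne, \emph{Topology of moduli spaces of tropical curves with marked points}, in: Facets of algebraic geometry, Vol. I, Cambridge Univ. Press, 2022.

\bibitem{deligne} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem{genus0} E. Getzler, \emph{Operads and moduli spaces of genus $0$ Riemann surfaces}, in: The moduli space of curves, Progr. Math. 129, Birkh\"auser, 1995.

\bibitem{ellipticgw} E. Getzler, \emph{Intersection theory on $\MM_{1,4}$ and elliptic Gromov--Witten invariants}, J. Amer. Math. Soc. \textbf{10} (1997).

\bibitem{resolving} E. Getzler, \emph{Resolving mixed Hodge modules on configuration spaces}, Duke Math. J. \textbf{96} (1999).

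\bibitem{nilpotent} E. Getzler, \emph{The homology groups of some two-step nilpotent Lie algebras associated to symplectic vector spaces}, preprint, 1999.

\bibitem{gk} E. Getzler and M. Kapranov, \emph{Modular operads}, Compositio Math. \textbf{110} (1998).

\bibitem{gorinov} A. Gorinov, \emph{Rational cohomology of the moduli spaces of pointed genus 1 curves}, arXiv:1303.5693.

\bibitem{keel} S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992).

\bibitem{kiem} Y.-H. Kiem, \emph{Hodge--Deligne and Poincar\'e polynomials of $\MM_{1,n}$}, arXiv:2609.12507.

\bibitem{kostant} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961).

\bibitem{pagaria} R. Pagaria, \emph{Asymptotic growth of Betti numbers of ordered configuration spaces of an elliptic curve}, Eur. J. Math. \textbf{8} (2022).

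\bibitem{petersen} D. Petersen, \emph{The structure of the tautological ring in genus one}, Duke Math. J. \textbf{163} (2014); arXiv:1205.1586.

\bibitem{generalized} D. Petersen, \emph{Cohomology of generalized configuration spaces}, Compositio Math. \textbf{156} (2020).

\bibitem{reutenauer} C. Reutenauer, \emph{Free Lie algebras}, Oxford Univ. Press, 1993.

\bibitem{totaro} B. Totaro, \emph{Configuration spaces of algebraic varieties}, Topology \textbf{35} (1996).

\bibitem{weyman} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. 149, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
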